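\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}

\title{An elementary proof of the Algom--Wu slicing theorems for self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Bedford--McMullen carpet $F$ whose exponents are multiplicatively independent, and a line $\ell$ that is neither horizontal nor vertical. We give a short proof that
$$\dim_H(\ell\cap F)\le \beta\cdot\dim_H F \quad\text{and}\quad \overline{\dim}_B(\ell\cap F)\le \beta\cdot \dim_P F,\quad\text{where } \beta=\max\Big\{0,\,1-\frac{1}{\dim^* F}\Big\}$$
and $\dim^*$ denotes star dimension. This is a theorem of Algom and Wu, with the packing dimension of the slice replaced by its upper box dimension. The proof uses the Shannon entropy of finitely valued random variables and the equidistribution of an irrational rotation. It does not rely on any earlier slicing theorem.
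\end{abstract}

\section{Introduction}
\subsection{Background and main results}
For an integer $n\ge 2$, write $T_n(x)=nx \bmod 1$. Two integers $m,n\ge2$ are called independent, denoted $m\not\sim n$, when $\log n/\log m$ is irrational. Furstenberg expected the dynamics of $T_m$ and $T_n$ to be unrelated in this case, and he gave this expectation the following geometric form. Call a line \emph{non-principal} if it is neither horizontal nor vertical.

\begin{Conjecture}[\cite{Fur70}]\label{conj}
Suppose that $m\not\sim n$, and that the non-empty closed sets $X_1,X_2\subseteq[0,1]$ are $T_m$-invariant and $T_n$-invariant, respectively. Then every non-principal line $\ell$ satisfies
$$\dim_H\big(\ell\cap(X_1\times X_2)\big)\le\max\{0,\,\dim_H X_1+\dim_H X_2-1\}.$$
\end{Conjecture}

Marstrand's slicing theorem gives this bound for almost every line in a given direction, so the point is that there are no exceptional lines. Shmerkin \cite{Shm} and Wu \cite{Wu} proved the conjecture independently, and Austin \cite{Aus} later found a shorter ergodic-theoretic proof. For a recent extension to non-homogeneous self-similar sets, see Shmerkin and Usuki \cite{SU}.

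The same question can be asked about self-affine carpets. Given a non-empty set of digits $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, the Bedford--McMullen carpet with exponents $(m,n)$ is $F=\pi(D^{\mathbb N})$, where
$$\pi\big((x_i,y_i)_{i\ge1}\big)=\Big(\sum_{i\ge1}x_im^{-i},\ \sum_{i\ge1}y_in^{-i}\Big).$$
Its Hausdorff, packing, box and star dimensions satisfy $\dim_HF\le\dim_PF=\dim_BF\le\dim^*F$, and the inequalities are usually strict. Here $\dim^*F$ is the largest dimension of a microset of $F$ \cite{Fur08}, which is also the Assouad dimension of $F$ \cite{FraBook}. Algom \cite{Alg} showed that if $m\not\sim n$, then non-principal slices of $F$ have dimension at most $\max\{0,\dim^*F-1\}$. Algom and Wu \cite[Theorem 1.2]{AW} then improved this bound for Hausdorff and packing dimension. We give a new proof of their result.

\begin{theorem}\label{main}
Suppose that the exponents of the Bedford--McMullen carpet $F$ are independent, and let $\ell$ be a non-principal line. Then:
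\begin{enumerate}
\item $\dim_H(\ell\cap F)\le\max\left\{0,\ \frac{\dim_HF}{\dim^*F}\cdot(\dim^*F-1)\right\}$.
\item $\dim_P(\ell\cap F)\le\overline{\dim}_B(\ell\cap F)\le\max\left\{0,\ \frac{\dim_PF}{\dim^*F}\cdot(\dim^*F-1)\right\}$.
\end{enumerate}
If $F$ is a single point, both bounds are read as $0$.
\end{theorem}

We make three remarks. First, part (2) is stated in \cite{AW} for packing dimension only; the bound on upper box dimension comes here at no extra cost. Second, the proof in \cite{AW} uses CP distributions, their ergodic decomposition, and a consequence of Sinai's factor theorem taken from \cite{Wu}, whereas ours takes place on a finite probability space. It also reproves Conjecture \ref{conj}, which reduces by a standard approximation to the case where $D$ is a product set. Third, we do not address the question of Fraser \cite[Question 8.3]{Fra}, whether the bound in part (1) can be lowered to $\max\{0,\dim_HF-1\}$.

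\subsection{Sketch of the proof of Theorem \ref{main}}
Assume that $m>n$, put $\theta=\log n/\log m$, and let $u$ be the slope of $\ell$. Both parts of the theorem follow from one counting statement, Theorem \ref{key}. For suitable product measures on $F$, it says that among the approximate squares of side $n^{-N}$ and mass at least $n^{-sN}$, the line meets at most about $n^{\beta sN}$, where $\beta=\max\{0,1-1/\dim^*F\}$.

Suppose that it meets $n^{\gamma N}$ of them, and mark one point of $\ell\cap F$ in each. Choose a random scale $K<N$ and a random marked point. Then choose a second marked point from the same approximate square of side $n^{-K}$. After this square is magnified to unit size, the two points lie on a line of slope $um^{\{\theta K\}}$. Let $V$ and $\widetilde V$ record the magnified points to precision $n^{-l}$, where $1\ll l\ll N$, and let $n^{-J}$ be roughly the distance between them. Set
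$$h=\frac{H(V\mid\widetilde V)}{l},\qquad \lambda=1-\frac{\E J}{l},$$
with entropy in base $n$. Up to small errors, three inequalities hold.
\begin{enumerate}[label=(\roman*)]
\item $\gamma+\lambda\le h$. One point reveals almost nothing about the slope, while two points reveal $l-J$ of its digits. Even when the slope is known, $V$ retains entropy $\gamma l$.
\item $h\le\lambda\dim^*F$. Once $\widetilde V$ and $J$ are known, only the last $l-J$ scales of $V$ remain to be described.
\item $h\le s$. This is the Gibbs inequality.
\end{enumerate}
Hence $\gamma\le h-h/\dim^*F\le\beta s$.

Several ingredients come from earlier work. The rotation of the slope under magnification is due to Furstenberg \cite{Fur70}, and averaging entropy over scales follows Hochman and Shmerkin \cite{HS}. The closest precedent for (i) is Austin's proof \cite{Aus}, which recovers the slope from a pair of points and uses the zero entropy of the rotation. Our finitary form of the latter fact, Lemma \ref{rotation}, is proved in the manner of Tao's entropy decrement argument \cite{Tao}. The final optimization is that of \cite{AW}, where $\lambda$ is the probability that a CP distribution gives to measures of positive dimension. The weights and the covering in Section \ref{sec:H} are McMullen's \cite{McM}. The new step is to work with $J$ and $H(V\mid\widetilde V)$. These treat the scales where the slice branches together with those where it does not, which removes the need for an ergodic decomposition, or for any limiting measure.

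\medskip
\noindent\textbf{Organization.} Section \ref{sec:pre} collects standard facts about entropy and carpets. In Section \ref{sec:P} we state the counting theorem, deduce Theorem \ref{main} part (2) from it, and prove it. Part (1) is deduced in Section \ref{sec:H}.

\medskip
\noindent\textbf{Notation.} Exchanging the coordinates if necessary, we assume $m>n$. All logarithms and entropies are in base $n$. The number $\theta=1/\log m\in(0,1)$ is irrational, and $m^\theta=n$. For an integer $k\ge0$ we write
$$k'=\lfloor\theta k\rfloor,\qquad \{\theta k\}=\theta k-k'.$$
Constants in $O(\cdot)$ depend only on $m,n,D$ and the slope $u\ne0$ of $\ell$. A term $o(1)$ tends to $0$ as $N\to\infty$ with the other parameters fixed.

\section{Preliminaries}\label{sec:pre}
\subsection{Entropy}
We use the following properties of the Shannon entropy of finitely valued random variables; see \cite[Chapter 2]{CT}.

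\begin{Proposition}\label{entropy}
Let $A,B,C$ be finitely valued random variables.
\begin{enumerate}
\item Chain rule: $H(A,B\mid C)=H(B\mid C)+H(A\mid B,C)$. Moreover, conditioning does not increase entropy. In particular $H(A\mid C)\le H(A\mid B,C)+H(B\mid C)$.
\item If $A$ has at most $g(B)$ possible values once $B$ is given, then $H(A\mid B)\le\E\log g(B)$.
\item Gibbs inequality: if $\phi(\cdot\mid b)$ is a probability vector for each value $b$ of $B$, then $H(A\mid B)\le\E[-\log\phi(A\mid B)]$.
\item Entropy is a uniformly continuous function of the distribution on a fixed finite set.
\end{enumerate}
\end{Proposition}

\subsection{Bedford--McMullen carpets and approximate squares}
Let $a(j)=|\{i:(i,j)\in D\}|$ be the number of digits in row $j$. Let $R=\{j:a(j)>0\}$ and $a^*=\max_ja(j)$. The first two formulas below are due to Bedford and McMullen, and the third to Mackay.

\begin{theorem}[\cite{Bed,McM,Mac}]\label{formulas}
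The carpet $F$ satisfies
$$\dim_HF=\log\sum_{j\in R}a(j)^\theta,\qquad \dim_PF=\log|R|+\theta\log\frac{|D|}{|R|},\qquad \dim^*F=\log|R|+\theta\log a^*.$$
\end{theorem}

We may assume $|D|\ge2$. Then $\dim^*F>0$, and we put $\beta=\max\{0,1-1/\dim^*F\}$. The bounds in Theorem \ref{main} are $\beta\dim_HF$ and $\beta\dim_PF$.

The \emph{approximate square} of generation $k$ of a sequence $w=(x_i,y_i)_{i\ge1}\in D^{\mathbb N}$ is the list of digits
$$Q_k(w)=(x_1,\dots,x_{k'};\,y_1,\dots,y_k).$$
For each such list $Q$, the set $[Q]=\{\pi(w):Q_k(w)=Q\}$ lies in an $m^{-k'}\times n^{-k}$ rectangle, so it has diameter $O(n^{-k})$.

\section{On the proof of Theorem \ref{main} part (2)}\label{sec:P}
Let $p$ and $q$ be strictly positive probability vectors on $R$. For $w=(x_i,y_i)_{i\ge1}\in D^{\mathbb N}$ define
$$\mu_N(w)=\prod_{i\le N'}\frac{p(y_i)}{a(y_i)}\prod_{N'<i\le N}q(y_i).$$
This depends only on $Q_N(w)$, and it defines a probability distribution on the approximate squares of generation $N$. So at most $n^{sN}$ of them have mass $n^{-sN}$ or more. The next theorem bounds how many of these the line can meet.

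\begin{theorem}\label{key}
Fix $p,q$ as above and $s\ge0$, and let
$$\mathcal G_N=\{Q_N(w):\ w\in D^{\mathbb N},\ \pi(w)\in\ell,\ \mu_N(w)\ge n^{-sN}\}.$$
Then $|\mathcal G_N|\le n^{(\beta s+o(1))N}$.
\end{theorem}

To deduce Theorem \ref{main} part (2), take $p(j)=a(j)/|D|$, $q(j)=1/|R|$ and $s=\dim_PF$. By Theorem \ref{formulas}, every $w$ satisfies
$$\mu_N(w)=|R|^{-N}\big(|D|/|R|\big)^{-N'}\ge n^{-sN}.$$
Hence the sets $[Q]$ with $Q\in\mathcal G_N$ cover $\ell\cap F$. They have diameter $O(n^{-N})$, so Theorem \ref{key} gives $\overline{\dim}_B(\ell\cap F)\le\beta\dim_PF$. Packing dimension never exceeds upper box dimension, and part (2) follows.

\subsection{On the proof of Theorem \ref{key}}
\subsubsection{A random point and a random scale}
Let $N$ be large, with $\mathcal G_N\ne\emptyset$, and put $\gamma=\frac1N\log|\mathcal G_N|$. For each $Q\in\mathcal G_N$ choose one sequence $w$ with $Q_N(w)=Q$ and $\pi(w)\in\ell$. Let $W=(X_i,Y_i)_{i\ge1}$ be uniformly distributed among the chosen sequences, and write $Q_k=Q_k(W)$. Then
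\begin{equation}\label{W}
\pi(W)\in\ell,\qquad \mu_N(W)\ge n^{-sN},\qquad H(Q_N)=\gamma N.
\end{equation}
Let $K$ be independent of $W$ and uniform on $\{\lfloor\sqrt N\rfloor,\dots,N-1\}$.

For $k\ge0$ and $l\ge1$, define the \emph{window} $V_{k,l}$ and the \emph{discretized slope} $S_{k,l}$ by
$$V_{k,l}=\Big((X_i,Y_i)_{k'<i\le(k+l)'}\,,\ (Y_i)_{k<i\le k+l}\Big),\qquad S_{k,l}=\big\lfloor n^l\{\theta k\}\big\rfloor.$$
A window is a pair of words, recorded without their positions. The first word is over $D$ and has length $l'$ or $l'+1$, which is at most $l$. The second is over $R$ and has length $l$. So the windows of a given length $l$ range over a fixed set of size at most $2(n|D|)^l$. For fixed $k$, the pair $(Q_k,V_{k,l})$ and the list $Q_{k+l}$ determine each other.

\begin{Lemma}\label{scale}
Fix $l\ge1$.
\begin{enumerate}
\item $H(S_{K,l})=l+o(1)$.
\item For each fixed $i\ge0$, $H(V_{K+i,l}\mid S_{K+i,l})=H(V_{K,l}\mid S_{K,l})+o(1)$.
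\item Let $f$ be a function on $\{0,1,2,\dots\}$, possibly depending on $N$, with $f(0)=0$ and with increments bounded in absolute value by a constant independent of $N$. Then
$$\E\big[f(K+l)-f(K)\big]=l\cdot\frac{f(N)}N+o(1).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\theta$ is irrational, the sequence $\{\theta k\}$ is equidistributed in $[0,1)$. So $S_{K,l}$ is asymptotically uniform on $n^l$ values, which gives (1). The laws of $(K+i,W)$ and $(K,W)$ are at total variation distance $o(1)$, so (2) follows from Proposition \ref{entropy}(4). For (3), put $N_0=\lfloor\sqrt N\rfloor$. The expectation telescopes to
$$\frac1{N-N_0}\sum_{i=0}^{l-1}\big(f(N+i)-f(N_0+i)\big).$$
Each summand is $f(N)+o(N)$, and $f(N)/N$ is bounded.
\end{proof}

\subsubsection{One window says little about the slope}
Fix an integer $b\ge2$, which will tend to infinity at the end of the proof.

\begin{Lemma}\label{rotation}
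For every sufficiently large $N$ there is some $l$ in the set $L_b=\{b^{2^j}:0\le j<b\}$ such that
$$\frac1lH(S_{K,l}\mid V_{K,l})\ge1-O(1/b).$$
\end{Lemma}
\begin{proof}
Put $\eta(l)=H(V_{K,l})/l$, so that $0\le\eta(l)=O(1)$. Fix $l\in L_b$ and write $V=V_{K,l}$ and $S=S_{K,l}$.

Let $0\le i<l$. The value of $S$ confines $\{\theta K\}$ to an arc of length $n^{-l}$ in $\mathbb R/\mathbb Z$, and $\{\theta(K+il)\}$ to a known translate of that arc. This leaves at most two values for $S_{K+il,l}$. By Proposition \ref{entropy}(1) and Lemma \ref{scale}(2),
$$H(V_{K+il,l}\mid S)\le H(V_{K+il,l}\mid S_{K+il,l})+\log2\le H(V\mid S)+1+o(1).$$
The window $V_{K,l^2}$ is the concatenation of the windows $V_{K+il,l}$ for $0\le i<l$. Therefore
$$H(V_{K,l^2})\le H(S)+\sum_{i=0}^{l-1}H(V_{K+il,l}\mid S)\le 2l+l\cdot H(V\mid S)+o(1).$$
By the chain rule and Lemma \ref{scale}(1), $H(V\mid S)=H(V)+H(S\mid V)-l+o(1)$. Substituting this and dividing by $l^2$, we get
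$$\frac1lH(S\mid V)\ge1-\frac2l-\big(\eta(l)-\eta(l^2)\big)-o(1).$$
The sum of $\eta(l)-\eta(l^2)$ over the $b$ elements of $L_b$ telescopes, and is at most $\eta(b)=O(1)$. So one of its terms is at most $O(1/b)$, and the corresponding $l$ has the required property.
\end{proof}

From now on $l$ is given by Lemma \ref{rotation}, and $V=V_{K,l}$, $S=S_{K,l}$. Although $l$ may depend on $N$, it lies in the fixed finite set $L_b$, so the $o(1)$ terms in Lemma \ref{scale} still tend to $0$.

\subsubsection{Three key estimates}
Let $P=(K,Q_K)$. Let $\widetilde W$ be a conditionally independent copy of $W$ given $P$. In other words, given $K$ and $W$, we pick $\widetilde W$ uniformly among the chosen sequences $w$ with $Q_K(w)=Q_K(W)$. Then $(K,\widetilde W)$ has the same law as $(K,W)$. Let $\widetilde V$ be the window of $\widetilde W$ with the same $K$ and $l$.

Since $K\ge\lfloor\sqrt N\rfloor$, we have $(K+l)'\le K$ when $N$ is large. The word of rows
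$$\Omega=(Y_i)_{K'<i\le(K+l)'}$$
is then part of $Q_K$, so it is the same for $W$ and $\widetilde W$. In particular, \emph{$\Omega$ is a function of $\widetilde V$}.

Magnifying the common approximate square sends $\pi(W)$ to
$$Z=\Big(\sum_{i\ge1}X_{K'+i}\,m^{-i},\ \sum_{i\ge1}Y_{K+i}\,n^{-i}\Big)\in[0,1]^2,$$
and $\pi(\widetilde W)$ to the analogous point $\widetilde Z$. The window $V$ determines $Z$ up to an error $O(n^{-l})$, and $\widetilde V$ does the same for $\widetilde Z$. Write $(\Delta_1,\Delta_2)=Z-\widetilde Z$. The vector $\pi(W)-\pi(\widetilde W)=(m^{-K'}\Delta_1,n^{-K}\Delta_2)$ is parallel to $\ell$, and $n^K=m^{\theta K}$. Hence
\begin{equation}\label{slope}
m^{-t}\Delta_2=u\Delta_1,\qquad\text{where } t=\{\theta K\}.
\end{equation}
Let $J$ be the largest $j\in\{0,\dots,l\}$ with $|\Delta_2|\le n^{-j}$, and define
$$h=\frac1lH(V\mid\widetilde V),\qquad\lambda=1-\frac1l\E J,\qquad\delta=\frac{\log b}b.$$
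Since $l\ge b$, both $1/b$ and $\log(l+1)/l$ are $O(\delta)$. By Proposition \ref{entropy}(1), conditioning on $J$, or on any other variable with at most $l+1$ values, lowers an entropy by at most $\log(l+1)=O(\delta l)$.

\begin{Proposition}\label{three}
For all sufficiently large $N$:
\begin{enumerate}
\item $\gamma+\lambda\le h+O(\delta)$.
\item $h\le\lambda\dim^*F+O(\delta)$.
\item $h\le s+O(\delta)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{Part (1).} Expanding $H(S,V\mid\widetilde V)$ in two ways gives
\begin{equation}\label{chain}
H(S\mid\widetilde V)+H(V\mid S,\widetilde V)=lh+H(S\mid V,\widetilde V).
\end{equation}
We estimate the three entropies in turn. The pairs $(S,\widetilde V)$ and $(S,V)$ have the same law, so Lemma \ref{rotation} gives
\begin{equation}\label{e1}
H(S\mid\widetilde V)\ge l-O(\delta l).
\end{equation}

Next, $S$ is a function of $P$, and $V,\widetilde V$ are independent given $P$. Thus $H(V\mid S,\widetilde V)\ge H(V\mid P,\widetilde V)=H(V\mid P)$. The function $f(k)=H(Q_k)$ has $f(0)=0$, has increments in $[0,\log(mn)]$, and satisfies $H(V_{k,l}\mid Q_k)=f(k+l)-f(k)$. As $K$ is independent of $W$, Lemma \ref{scale}(3) and \eqref{W} give
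\begin{equation}\label{e2}
H(V\mid S,\widetilde V)\ge H(V\mid P)=\E\big[f(K+l)-f(K)\big]=\gamma l+o(1).
\end{equation}

Finally, we claim that $S$ has $O(n^J)$ possible values once $(V,\widetilde V,J)$ is given. This is clear if $J=l$. If $J<l$, then $|\Delta_2|>n^{-J-1}$. Consider two outcomes with the same value of $(V,\widetilde V,J)$, and mark the quantities of the second with a hat. Then $\Delta_i-\hat\Delta_i=O(n^{-l})$ for $i=1,2$, so by \eqref{slope},
$$(m^{-t}-m^{-\hat t})\Delta_2=u(\Delta_1-\hat\Delta_1)+m^{-\hat t}(\hat\Delta_2-\Delta_2)=O(n^{-l}).$$
The derivative of $m^{-t}$ is bounded away from $0$ on $[0,1]$, so $|t-\hat t|=O(n^{J-l})$. Since $S=\lfloor n^lt\rfloor$, the claim follows. By Proposition \ref{entropy}(2),
\begin{equation}\label{e3}
H(S\mid V,\widetilde V)\le H(S\mid V,\widetilde V,J)+O(\delta l)\le\E J+O(\delta l).
\end{equation}
Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} into \eqref{chain} and dividing by $l$, we obtain $1+\gamma\le h+(1-\lambda)+O(\delta)$.

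\medskip
\noindent\textbf{Part (2).} We count the possible values of $V$ when $(\widetilde V,J)$ is given. By \eqref{slope}, and since $u\ne0$, we have $|Z-\widetilde Z|=O(n^{-J})$. So $Z$ lies in a known square of side $O(n^{-J})$. The digits
$$X_{K'+1},\dots,X_{K'+J'}\qquad\text{and}\qquad Y_{K+1},\dots,Y_{K+J}$$
specify a closed $m^{-J'}\times n^{-J}$ grid rectangle that contains $Z$. Both sides of this rectangle are at least $n^{-J}$, so there are $O(1)$ possibilities for these digits.

Each of the other $l-J$ letters in the second word of $V$ has at most $|R|$ possible values. In the first word, the length and the rows are given by $\Omega$, which is known. There remain at most $l'+1-J'\le\theta(l-J)+2$ digits $X_i$, each with at most $a^*$ possible values. By Theorem \ref{formulas}, the number of possibilities for $V$ is therefore
$$O\big(|R|^{l-J}(a^*)^{\theta(l-J)}\big)=O\big(n^{(l-J)\dim^*F}\big).$$
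Hence $lh\le H(V\mid\widetilde V,J)+O(\delta l)\le(l-\E J)\dim^*F+O(\delta l)$.

\medskip
\noindent\textbf{Part (3).} Put $r_i=p$ for $i\le N'$ and $r_i=q$ for $i>N'$, and let
$$I_k=\sum_{i\le k'}\log a(Y_i)-\sum_{i\le k}\log r_i(Y_i).$$
By \eqref{W}, $I_N=-\log\mu_N(W)\le sN$. Let $B\in\{0,\dots,l\}$ be the number of indices $K<i\le K+l$ with $i\le N'$. It determines the list $r_{K+1},\dots,r_{K+l}$.

Given $(\Omega,B)$, define a probability vector $\phi(\cdot\mid\Omega,B)$ on windows as follows. Choose all letters independently, those of the first word uniformly from the rows prescribed by $\Omega$, and those of the second word according to $r_{K+1},\dots,r_{K+l}$. Then
$$-\log\phi(V\mid\Omega,B)=I_{K+l}-I_K.$$
The function $f(k)=\E I_k$ has $f(0)=0$, and it has bounded increments because $p$ and $q$ are strictly positive. The Gibbs inequality, the independence of $K$ and $W$, and Lemma \ref{scale}(3) give
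$$H(V\mid\Omega,B)\le\E\big[f(K+l)-f(K)\big]\le sl+o(1).$$
Since $\Omega$ is a function of $\widetilde V$, we conclude that
$$lh\le H(V\mid\Omega)\le H(V\mid\Omega,B)+O(\delta l)\le sl+O(\delta l).\qedhere$$
\end{proof}

\subsubsection{Proof of Theorem \ref{key}}
We apply the three parts of Proposition \ref{three} in order, using that $h\ge0$. For all large $N$ with $\mathcal G_N\neq\emptyset$,
$$\frac{\log|\mathcal G_N|}N=\gamma\le h-\lambda+O(\delta)\le\Big(1-\frac1{\dim^*F}\Big)h+O(\delta)\le\beta s+O(\delta).$$
The implied constant does not depend on $b$, and $\delta=(\log b)/b$ tends to $0$ as $b\to\infty$. This proves the theorem. \hfill$\Box$

\section{On the proof of Theorem \ref{main} part (1)}\label{sec:H}
Let $d=\dim_HF$ and fix $s>d$. We apply Theorem \ref{key} with
$$p(j)=q(j)=a(j)^\theta\,n^{-d},$$
which is a probability vector by Theorem \ref{formulas}.

\begin{Lemma}[McMullen \cite{McM}]\label{often}
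Every $w\in D^{\mathbb N}$ satisfies $\mu_N(w)\ge n^{-sN}$ for infinitely many $N$.
\end{Lemma}
\begin{proof}
Write $A(k)=\sum_{i\le k}\log a(y_i)$. Then
$$-\frac1N\log\mu_N(w)=d+\frac{A(N')}N-\theta\,\frac{A(N)}N.$$
Let $c=\limsup_kA(k)/k$, which is finite, and let $N\to\infty$ along a sequence on which $A(N)/N\to c$. Since $\limsup A(N')/N\le\theta c$, the right-hand side has upper limit at most $d<s$ along this sequence.
\end{proof}

By Lemma \ref{often}, for every $N_1$ the sets $[Q]$ with $Q\in\mathcal G_N$ and $N\ge N_1$ cover $\ell\cap F$. Let $\alpha>\beta s$. By Theorem \ref{key},
$$\sum_{N\ge N_1}\ \sum_{Q\in\mathcal G_N}(\operatorname{diam}[Q])^\alpha\le\sum_{N\ge N_1}n^{(\beta s-\alpha+o(1))N},$$
which tends to $0$ as $N_1\to\infty$. So $\ell\cap F$ has zero $\alpha$-dimensional Hausdorff measure. Letting $\alpha\downarrow\beta s$ and then $s\downarrow d$, we obtain $\dim_H(\ell\cap F)\le\beta\dim_HF$. \hfill$\Box$

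\end{document}
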